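\documentclass[prd,aps]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Solar and Reactor Neutrino Mixings from a Radiative Mechanism with Two Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that all three neutrino mixing angles become calculable in the scheme of Kitabayashi and Yasu\`e, which combines type II seesaw mechanism with the radiative mechanism of Zee, once its $S_2$ permutation symmetry is enlarged to a softly broken $S_4$ with CP. The triplet Higgs scalar supplies a democratic $\mu$-$\tau$ mass. The Zee coupling points along a threefold axis of $S_4$, which sets the solar angle to half of the tetrahedral angle at leading order. The charged-lepton masses in the loop then generate $\theta_{13}$ and lower $\theta_{12}$. When one Higgs doublet dominates the electroweak breaking, the neutrino mass matrix contains only two real parameters. Fixing them by $\Delta m^2_{21}$ and $\Delta m^2_{31}$, we obtain $\sin^2\theta_{12}=0.3004$, $\sin^2\theta_{13}=0.0223$, $\sin^2\theta_{23}=0.474$ and $\delta=\pi$, each within $1\sigma$ of the NuFit 7.0 analysis. The masses are normally ordered, with $\sum |m_i|=67.4$ meV and $m_{\beta\beta}=0$.
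\end{abstract}
\maketitle

Neutrino mixing has become a subject of precision measurements. Reactor experiments have established a nonzero $\theta_{13}$ \cite{DayaBay}, and the JUNO collaboration has reported $\sin^2\theta_{12}=0.3036\pm0.0064$ \cite{JUNO}. The global analyses of December 2026 \cite{NuFit,Bari,Valencia} favor the normal mass ordering and determine $\sin^2\theta_{12}$ and $\sin^2\theta_{13}$ to about 2\%. The smallness of neutrino masses may originate from the seesaw mechanism, for instance that of type II \cite{TypeII}, or from the radiative mechanism \cite{Zee}. In either case a model should now account for the values of the angles, and not merely for their being large.

The simplest Zee model \cite{Zee,Wolfenstein} fails because its solar mixing is nearly maximal \cite{Koide}. Kitabayashi and Yasu\`e \cite{KY} cured this defect by dividing the work between two mechanisms. A triplet scalar with a $\mu$-$\tau$ symmetric coupling gives the atmospheric mass, and Zee loops give the solar mass. Their solar angle is $\sin^22\theta_{12}=8/(8+x^2)$, where $x$ is a free ratio of couplings taken to be of order one. A relation among parameters is imposed to keep $\theta_{13}=0$, which is now excluded.

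Later constructions are more predictive but are in tension with the present data. The Zee model of Babu and Julio \cite{BabuJulio} has four parameters and requires the inverted ordering. The Littlest Seesaw with a fixed phase \cite{Littlest} has two parameters. It obeys the trimaximal (TM$_1$) relation $\cos^2\theta_{12}\cos^2\theta_{13}=2/3$, so that $\sin^2\theta_{12}=0.318$, about $2.5\sigma$ above the value of Ref.~\cite{NuFit}. Its modular variants with other fixed columns use three parameters \cite{Modular}, as does the type II model of Ref.~\cite{GrimusLavoura}. The closest precedent for our mass matrix is the two-parameter texture that Grimus and Ludl \cite{GrimusLudl} extracted from the data, with $M_{ee}=M_{e\mu}=0$, $M_{\mu\mu}=M_{\tau\tau}$ and $M_{e\tau}:M_{\mu\tau}=1:2$. For the present mass splittings it needs $M_{\mu\mu}=2.52M_{e\tau}$ and gives $\sin^2\theta_{13}=0.0240$ and $\sin^2\theta_{12}=0.292$, which are off by $3\sigma$ and $2\sigma$.

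In this report, we keep the division of work of Ref.~\cite{KY} and construct a renormalizable model that has no adjustable mixing parameter. We know of no published model that derives from symmetry a two-parameter mass matrix in equally good agreement with the present data. Several of our tools are borrowed. The use of three residual subgroups for three sectors follows the tri-direct approach \cite{TriDirect}. The breaking of a flavor group by small lepton-number-violating soft terms was applied to the Zee model in Ref.~\cite{A4Zee}. The constraint from the null vector of the Zee coupling was studied in Ref.~\cite{Null}, and our charged-lepton sector is of the type used in Ref.~\cite{MaA4}. What is new is the use of this null vector to fix $\theta_{12}$, the determination of $\theta_{13}$ with the help of $m_\mu/m_\tau$, and the resulting mass matrix.

To see how a solar angle can be fixed, suppose that one neutrino is heavy and that the other two have a real mass matrix with eigenvalues $m_{1,2}$ of opposite signs. A state at an angle $\theta$ from $\nu_1$ has the diagonal mass $m_1\cos^2\theta+m_2\sin^2\theta$. This vanishes on two lines placed symmetrically about $\nu_1$. If one line is $\nu_e$ and the other is along a vector $n$, then
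\begin{equation}
2\theta_{12}=\mbox{the angle between the lines of $\nu_e$ and $n$}.
\label{Bisector}
\end{equation}
Maximal mixing corresponds to orthogonal lines. Two threefold axes of a cube instead meet at $\arccos(1/3)$, which gives $\sin^2\theta_{12}=1/3$. The Zee mechanism supplies the second line by itself: an antisymmetric coupling $f_{ij}\propto\epsilon_{ijk}n_k$ annihilates $n$, so that the radiative mass matrix obeys $n^T\delta M n=0$ \cite{Null}.

We will derive the following mass matrix for $(\nu_e,\nu_\mu,\nu_\tau)$:
\begin{equation}
M^\nu=d\begin{pmatrix}0&0&0\\0&1&-1\\0&-1&1\end{pmatrix}
+u\begin{pmatrix}0&1-\xi&1+\xi\\1-\xi&0&1\\1+\xi&1&0\end{pmatrix}.
\label{Mnu}
\end{equation}
Here $d$ is the tree-level mass, $u$ is the radiative mass, both are real, and $\xi$ is computed from the charged-lepton masses. For $\xi=0$ the mixing would be tribimaximal \cite{TBM}. In the basis $(\nu_e,\nu_+,\nu_-)$ with $\nu_\pm=(\nu_\tau\pm\nu_\mu)/\sqrt2$, Eq.~(\ref{Mnu}) becomes
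\begin{equation}
M^\nu=u\begin{pmatrix}0&\sqrt2&\sqrt2\,\xi\\ \sqrt2&1&0\\ \sqrt2\,\xi&0&w\end{pmatrix},
\qquad w=\frac{2d}{u}-1 .
\label{Mpm}
\end{equation}
The eigenvalues $m_i=u\lambda_i$ are determined by
\begin{equation}
(\lambda_i-2)(\lambda_i+1)(\lambda_i-w)=2\xi^2(\lambda_i-1).
\label{Cubic}
\end{equation}
This cubic is solved in closed form if we trade $w$ for the heaviest root $\lambda\equiv\lambda_3$. Equation~(\ref{Cubic}) gives
\begin{equation}
w=\lambda-\eta,\qquad \eta=\frac{2\xi^2(\lambda-1)}{(\lambda-2)(\lambda+1)} .
\label{Eta}
\end{equation}
The trace and the determinant give $\lambda_1+\lambda_2=1-\eta$ and $\lambda_1\lambda_2\lambda=-2(w+\xi^2)$, and hence
\begin{equation}
\lambda_{1,2}=\frac12\left[1-\eta\mp\sqrt{(1-\eta)^2+\frac{8(\lambda-\eta+\xi^2)}{\lambda}}\right],
\qquad
R\equiv\frac{\Delta m^2_{21}}{\Delta m^2_{31}}=\frac{\lambda_2^2-\lambda_1^2}{\lambda^2-\lambda_1^2}.
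\label{Masses}
\end{equation}
We work in the regime where the tree-level mass dominates, $|\lambda|\geq5$. For $\xi^2\leq1$ we then have $\eta<1$ and $|\lambda_1|<\lambda_2<|\lambda|$, so that the ordering is normal. The last two rows of Eq.~(\ref{Mpm}) yield the eigenvectors,
\begin{equation}
U_{ei}:U_{\mu i}:U_{\tau i}=1:\left(\frac{1}{\lambda_i-1}-\frac{\xi}{\lambda_i-w}\right):\left(\frac{1}{\lambda_i-1}+\frac{\xi}{\lambda_i-w}\right),
\label{Vectors}
\end{equation}
from which the exact mixing angles follow:
\begin{eqnarray}
&&|U_{ei}|^{-2}=1+\frac{2}{(\lambda_i-1)^2}+\frac{2\xi^2}{(\lambda_i-w)^2},\qquad
\sin^2\theta_{13}=|U_{e3}|^2,\qquad \sin^2\theta_{12}=\frac{|U_{e2}|^2}{1-|U_{e3}|^2},
\nonumber\\
&&\tan\left(\frac{\pi}{4}-\theta_{23}\right)=\frac{2\xi}{(\lambda-2)(\lambda+1)} .
\label{Angles}
\end{eqnarray}
For large $\lambda$, integrating out $\nu_-$ adds $-2\xi^2u/\lambda$ to the $ee$-entry. This gives $\sin\theta_{13}\approx\sqrt2\,\xi/\lambda$ and $\sin^2\theta_{12}\approx1/3-8\xi^2/(27\lambda)$. The solar angle thus moves away from its symmetric value at first order in $\theta_{13}$, whereas TM$_1$ moves it only at second order. This is how $\sin^2\theta_{12}\approx0.30$ is reached.

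To realize Eq.~(\ref{Mnu}), we assign the left-handed doublets $\psi_L$ and the right-handed singlets $\ell_R$ to the triplet of $S_4$ generated by \cite{KingLuhn}
\begin{equation}
S=\frac13\begin{pmatrix}-1&2&2\\2&-1&2\\2&2&-1\end{pmatrix},\qquad
T=\begin{pmatrix}1&0&0\\0&\omega^2&0\\0&0&\omega\end{pmatrix},\qquad
U=-\begin{pmatrix}1&0&0\\0&0&1\\0&1&0\end{pmatrix},
\label{Generators}
\end{equation}
where $\omega=e^{2\pi i/3}$. All three matrices have unit determinant, and $U$ generates the $\mu$-$\tau$ permutation $S_2$. The axis of $T$ is the electron direction. The axis of $T'=STS$ is
\begin{equation}
n=S\,(1,0,0)^T=\tfrac13(-1,2,2)^T .
\label{Axis}
\end{equation}
The axis of $U$ is $(0,1,-1)^T$, which is orthogonal to both. Since $S$ and $U$ are real and $T^*=T^{-1}$, we can impose CP on the lepton and Higgs sectors as the reality of all couplings in this basis.

The fields are listed in TABLE \ref{Fields}. Besides the standard Higgs doublet $\phi$, which alone couples to quarks, there are a second doublet $\phi'$, three singly charged scalars $h^+_k$ and the $SU(2)_L$-triplet scalar $s$. Two kinds of heavy fields act as messengers: Higgs doublets $\Phi_1$ and $\Phi_2$, and one vectorlike lepton doublet $F$. We write $\Phi_{1,2}$ as $3\times3$ matrices in the ${\bf 3}$ and ${\bf 3}'$ parts of $\bar{\bf 3}\otimes{\bf 3}={\bf 1}+{\bf 2}+{\bf 3}+{\bf 3}'$. Each has one $T$-invariant component. Its matrix commutes with $T$ and is orthogonal to the singlet, so it is diagonal and traceless:
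\begin{equation}
\Phi_1=\frac{\phi_1}{\sqrt2}\,{\rm diag}(0,1,-1)+\cdots,\qquad
\Phi_2=\frac{\phi_2}{\sqrt6}\,{\rm diag}(2,-1,-1)+\cdots .
\label{Traceless}
\end{equation}
All terms of dimension four respect $S_4$ and the three charges $L$, $N_F$ and $N'$ of TABLE \ref{Fields}. The most general Yukawa interactions of leptons are then
\begin{equation}
-{\cal L}_Y=\overline{\psi_L}\left(y_0\phi+y_1\Phi_1+y_2\Phi_2\right)\ell_R
+f\epsilon_{ijk}\overline{(\psi_{iL})^c}\,\psi_{jL}h^+_k
+g_L\overline{(F_L)^c}\,sF_L+g_R\overline{(F_R)^c}\,sF_R+{\rm (h.c.)},
\label{Yukawa}
\end{equation}
where $c$ includes the $SU(2)_L$ conjugation.

The soft terms are classified by the charges that they carry. The neutral ones are $S_4$-invariant masses: $M_F$ for $F$, $M_{1,2}$ for $\Phi_{1,2}$, a common mass for the three $h^+_k$, and masses for $\phi$, $\phi'$ and $s$. We admit four charged classes, which preserve $T$, $U$, $T'$ and the whole $S_4$, respectively. Their most general forms are
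\begin{eqnarray}
V_T&=&\left(\mu_0^2\phi^\dagger+\mu_1^2\phi_1^\dagger+\mu_2^2\phi_2^\dagger\right)\phi'+{\rm (h.c.)},\nonumber\\
V_U&=&m_F\overline{F_R}\,(\psi_{\tau L}-\psi_{\mu L})/\sqrt2+{\rm (h.c.)},\nonumber\\
V_{T'}&=&\mu\,\phi^{c\dagger}\phi'\,(n\cdot h^+)^\dagger+\tilde\mu\,[\Phi^{c\dagger}\phi'h^{+\dagger}]+{\rm (h.c.)},\nonumber\\
V_s&=&\mu_s\phi^\dagger s\phi^c+\tilde\mu_s[\Phi^\dagger s\Phi^c]+{\rm (h.c.)},
\label{Soft}
\end{eqnarray}
where the brackets stand for all invariant contractions with $\Phi_{1,2}$. This pattern is the defining assumption of the model. The flavor directions in Eq.~(\ref{Soft}) contain no continuous freedom, since each rotation has only one axis.

The pattern is stable under renormalization. By power counting, a term of dimension three is renormalized only linearly by terms with the same charges, and the $S_4$-invariant interactions preserve their residual symmetry. A term of dimension two is renormalized in the same way, and also by products of two terms of dimension three. The only such products that match the charges of a gauge-invariant scalar bilinear are neutral. They break $S_4$ in scalar masses at order $\mu^2/16\pi^2$ and $m_F^2/16\pi^2$, which is negligible for the values used below.

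Charged-lepton masses arise as follows. Only $\phi$ has a negative mass squared. The other vacuum expectation values (VEVs) are induced by it, so they are real and, up to the second-order effects just mentioned, respect $T$. We set $v=\langle\phi^0\rangle$, $v'=\langle\phi'^0\rangle$, $r=v'/v$ and $v^2+v'^2=v_{weak}^2$. Because $v'$ is induced by $\mu_0^2$ against the mass of $\phi'$, the natural regime is $r\ll1$. We take $\Phi_{1,2}$ much heavier than $\phi'$ and $h^+$ and integrate them out, $\phi_a=-\epsilon_a\phi'$ with $\epsilon_a=\mu_a^2/M_a^2$. Equations~(\ref{Traceless}) and (\ref{Yukawa}) then give
\begin{equation}
-{\cal L}^{eff}_Y=\sum_{i=e,\mu,\tau}\overline{\psi_{iL}}\left(y_0\phi+y'_i\phi'\right)\ell_{iR}+{\rm (h.c.)},\qquad \sum_iy'_i=0 .
\label{Effective}
\end{equation}
The masses $m_i=y_0v+y_i'v'$ are diagonal, and they fix all of these couplings:
\begin{equation}
y_0=\frac{\bar m}{v},\qquad y'_i=\frac{m_i-\bar m}{v'},\qquad \bar m=\frac{m_e+m_\mu+m_\tau}{3}.
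\label{Couplings}
\end{equation}
As in Ref.~\cite{KY}, the lighter masses result from a cancellation between Higgs scalars. It is at the level of $10^{-3}$ for the electron, and we do not explain it. The doublet $H=(v\phi'-v'\phi)/v_{weak}$, which has no VEV and contains the physical charged Higgs scalar, has the couplings
\begin{equation}
Y_i=\frac{vy'_i-v'y_0}{v_{weak}}=\frac{m_i-(1+r^2)\bar m}{r\,v_{weak}} .
\label{Yperp}
\end{equation}

In contrast to the model of Ref.~\cite{KY}, the light doublets have no flavor-changing couplings. Moreover, $T$ acts as lepton triality \cite{Triality} and forbids $\mu\to e\gamma$, $\mu\to eee$, $\tau\to\mu\gamma$ and $\tau\to\mu\mu\mu$. These decays need $V_U$ or $V_{T'}$, and their amplitudes carry a factor $m_F^2/M_F^2$ or $\mu^2/m_H^2$, where $m_H$ is the mass scale of $H$ and $h^+$. The triality-conserving decays such as $\tau^-\to\mu^+e^-e^-$ are mediated by $\Phi_{1,2}$, with branching ratios of order $(v_{weak}/M_a)^4$.

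The radiative masses come from the one-loop diagram of Zee \cite{Zee}. Since the $h_k^+$ are degenerate, only $n\cdot h^+$ mixes with $H^+$, through the mass-squared entry $\mu v_{weak}$. Its coupling to leptons is $f_{ij}=f\epsilon_{ijk}n_k$. The loop contains the vertex $2f_{ij}$, the mass insertion $m_j$ and the vertex $Y_j$. Adding the transposed diagram, we find
\begin{equation}
\delta M_{ij}=2\mu v_{weak}P\,f_{ij}\left(m_jY_j-m_iY_i\right),\qquad
P=\frac{1}{16\pi^2}\frac{\ln(M_+^2/M_-^2)}{M_+^2-M_-^2},
\label{Loop}
\end{equation}
where $M_\pm$ are the masses of the two mixed charged scalars and an overall sign is absorbed in $\mu$. With Eqs.~(\ref{Axis}) and (\ref{Yperp}), the diagonal entries vanish and the others are
\begin{eqnarray}
&&\delta M_{e\mu}=2K(k_\mu-k_e),\qquad \delta M_{e\tau}=-2K(k_\tau-k_e),\qquad \delta M_{\mu\tau}=-K(k_\tau-k_\mu),\nonumber\\
&&K=\frac{2f\mu P}{3r},\qquad k_i=m_i\left[m_i-(1+r^2)\bar m\right].
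\label{Entries}
\end{eqnarray}
They satisfy $\delta M_{e\mu}+\delta M_{e\tau}=2\delta M_{\mu\tau}$ for any $k_i$, which is the condition $n^T\delta Mn=0$. In the notation of Ref.~\cite{KY}, the symmetry has fixed $|x|=1$ at leading order. Equation~(\ref{Entries}) is the second term of Eq.~(\ref{Mnu}) with
\begin{equation}
u=-K(k_\tau-k_\mu),\qquad \xi=\frac{k_\tau+k_\mu-2k_e}{k_\tau-k_\mu}.
\label{Xi}
\end{equation}

The tree-level masses come from $V_U$ and $V_s$. For $m_F\ll M_F$, the light leptons are contained in $F_L=-(m_F/M_F)(\psi_{\tau L}-\psi_{\mu L})/\sqrt2$. The triplet acquires the VEV $v_s$ with $|v_s|=|\mu_s|v^2/m_s^2$. The $g_L$-term of Eq.~(\ref{Yukawa}) therefore gives the first term of Eq.~(\ref{Mnu}) with
\begin{equation}
d=g_Lv_s\,m_F^2/M_F^2 .
\label{Tree}
\end{equation}
This term has rank one and carries $L_e-L_\mu-L_\tau=-2$, like the ``ideal'' solution of Ref.~\cite{KY}. It has vanishing diagonal elements along both $\nu_e$ and $n$, as Eq.~(\ref{Bisector}) requires. This completes the derivation of Eq.~(\ref{Mnu}).

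We now evaluate the oscillation parameters. The running masses at $M_Z$ \cite{Running} give $m_\mu/m_\tau=0.058873$ and $m_e/m_\tau=2.795\times10^{-4}$. Equation~(\ref{Xi}) becomes
\begin{equation}
\xi=\frac{0.62983-0.37364\,r^2}{0.66427-0.33227\,r^2}\approx0.94815-0.088\,r^2 .
\label{XiValue}
\end{equation}
Here we have taken $m_\mu$ and $m_\tau$ to have the same sign, while the sign of $m_e$ changes $\xi$ by less than $0.001$. For $r\ll1$, $\xi$ is a pure number and only $d$ and $u$ remain. As input we use $\Delta m^2_{21}=7.451^{+0.071}_{-0.069}\times10^{-5}$ eV$^2$ and $\Delta m^2_{31}=(2.514\pm0.015)\times10^{-3}$ eV$^2$ \cite{NuFit}, so that $R=0.02964\pm0.00033$.

TABLE \ref{Values} lists the values of Eqs.~(\ref{Eta})--(\ref{Angles}), all of which can be checked by hand. In our regime $R$ decreases with $|\lambda|$, so there is one solution for each sign of $u/d$. The negative sign gives $\sin^2\theta_{12}=0.36$ and is excluded. The positive sign gives $\lambda=9.113$, or $d=27.5$ meV and $u=5.54$ meV, and
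\begin{equation}
\sin^2\theta_{12}=0.3004\pm0.0003,\qquad
\sin^2\theta_{13}=0.02234\pm0.00029,\qquad
\sin^2\theta_{23}=0.4737\pm0.0004,
\label{Result}
\end{equation}
where the errors come from $R$. The Dirac phase is $0$ or $\pi$ because $M^\nu$ is real. For the angles of Eq.~(\ref{Result}), the standard parameterization gives $|U_{\tau1}|^2=0.1505-0.0684\cos\delta$, while Eq.~(\ref{Vectors}) gives $0.2190$. Hence $\delta=\pi$. The masses are
\begin{equation}
m_1=-6.22~{\rm meV},\qquad m_2=10.64~{\rm meV},\qquad m_3=50.5~{\rm meV},
\label{Spectrum}
\end{equation}
where the signs fix the Majorana phases. The effective masses for beta decay and neutrinoless double beta decay are $m_\beta=u\sqrt{2+2\xi^2}=10.8$ meV and $m_{\beta\beta}=0$.

These results are compared with the data in TABLE \ref{Data}. All four mixing parameters lie within their $1\sigma$ ranges. The sum of the squared pulls is $1.1$, although this is not a full likelihood because it neglects correlations. In the analysis of Ref.~\cite{Bari} the three angles are also within $1\sigma$, and $\delta=\pi$ is within $2\sigma$. Ref.~\cite{Valencia} prefers the second octant of $\theta_{23}$, but only at slightly more than $1\sigma$.

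The two successes rest on different parts of the model. The value of $\theta_{13}$ tests the tracelessness in Eq.~(\ref{Effective}). Dropping the muon and electron terms would give $\xi=1$ and $\sin^2\theta_{13}=0.0256$, which is too large by $6\sigma$. The value of $\theta_{12}$ tests the axis $n$ and is more robust. If the diagonal couplings $Y_i$ are left arbitrary, Eq.~(\ref{Mnu}) still holds with $\xi$ free. Eliminating $\xi$ at fixed $R$ gives, near our solution, the sum rule
\begin{equation}
\sin^2\theta_{12}\approx0.3004-1.3\left(\sin^2\theta_{13}-0.02234\right),
\label{SumRule}
\end{equation}
which yields $0.3003\pm0.0008$ for the measured $\theta_{13}$. A finite $r$ only moves the prediction along this line, with $\sin^2\theta_{13}$ shifted by about $-0.005\,r^2$. For all $r\leq0.2$ the shift is less than half of the experimental error.

Equation~(\ref{Mnu}) holds to one loop and to leading order in the inverse messenger masses. To estimate what has been neglected, we take $r=0.1$, $m_H=3$ TeV, $m_s=M_F=10$ TeV, $M_{1,2}=300$ TeV and $y_{1,2}\sim g_L\sim1$. Equation~(\ref{Couplings}) then requires $y'_\tau=0.065$ and $\epsilon_a\sim0.07$. The values of $u$ and $d$ are reproduced by $\mu=1$ GeV, $|f|\approx6\times10^{-4}$, $m_F=10$ GeV and $|\mu_s|\approx0.1$ GeV. The flavor-changing decays are far below the present bounds. The corrections to the mass matrix have the following orders of magnitude:
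\begin{enumerate}
\item The mixing with $F$ gives relative corrections of $m_F^2/M_F^2\sim10^{-6}$, and further loops with lepton Yukawa couplings give about $10^{-4}$.
\item The exchange of $\Phi_{1,2}$ in the loop is suppressed by $m_H^2/M_a^2$. Its largest part is due to $\tilde\mu$ and has the relative size $(\tilde\mu/\mu)(r/\epsilon_a)(m_H^2/M_a^2)\ln(M_a^2/m_H^2)\sim10^{-3}$ for $\tilde\mu\sim\mu$.
\item Flavor-dependent quartic couplings $\kappa$ between $h^+$ and $\Phi$ split the masses of the $h_k^+$ by the relative amount $\kappa\epsilon_a^2M_a^2/(16\pi^2m_H^2)$. We require $\kappa\lesssim3\times10^{-3}$ to keep this below $10^{-3}$. The choice is technically natural, since for $f=\kappa=0$ the dimension-four terms are invariant under $U(3)$ rotations of the $h_k^+$.
\item Flavor-blind gauge, top and Higgs loops rescale $d$ and $u$. They can also shift the coefficient of $\bar m$ in $k_i$ by about 1\%, which changes $\sin^2\theta_{13}$ by about $5\times10^{-5}$ and leaves Eq.~(\ref{SumRule}) intact.
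\end{enumerate}
These estimates are all well below the experimental errors.

To summarize, we have combined the triplet and Zee mechanisms with a softly broken $S_4$ and CP, and have obtained a neutrino mass matrix that is completely determined by the two measured splittings and the charged-lepton masses. Its masses are explained as follows:
\begin{enumerate}
\item The atmospheric mass comes from the $S_2$-symmetric type II term, and the two lighter masses come from the loop.
\item The ordering is normal, $m_{\beta\beta}$ vanishes and $\sum|m_i|=67.4$ meV.
\end{enumerate}
Its mixings are explained as follows:
\begin{enumerate}
\item The solar angle is half of the angle between two threefold axes, lowered at first order in $\theta_{13}$ to $\sin^2\theta_{12}=0.3004$.
\item The reactor angle arises because $m_\mu\neq m_\tau$ breaks $S_2$ inside the loop. The same breaking puts $\theta_{23}$ in the first octant with $\delta=\pi$.
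\end{enumerate}

The model has its costs. The pattern of soft breaking is assumed, and the hierarchies of charged-lepton and scalar masses are tuned. The discrete choices were made with knowledge of the data. They are the residual subgroups, the assignment of the electron to the axis of $T$, and the signs of $u/d$ and $m_\mu/m_\tau$. The predicted mass sum also exceeds the tightest limits in the $\Lambda$CDM cosmology, which reach 57 meV and so conflict even with the minimum of 59 meV allowed by oscillations. It is well within the limit of 128 meV for evolving dark energy \cite{DESI}.

The decisive tests are therefore still to come. JUNO is expected to measure $\sin^2\theta_{12}$ to about 0.5\% \cite{JUNOFuture}, which will separate $0.3004$ clearly from the TM$_1$ value. The model would be excluded by an observation of leptonic CP violation, of $\theta_{23}$ in the second octant, or of neutrinoless double beta decay in the planned experiments.

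\centerline{TABLES}

\begin{table}[ht]
\caption{\label{Fields}Representations of $S_4$ and the charges conserved by terms of dimension four. Quarks are neutral singlets.}
\begin{tabular}{cccccccccc}\hline
 & $\psi_L$ & $\ell_R$ & $F_{L,R}$ & $\phi$ & $\phi'$ & $\Phi_1$ & $\Phi_2$ & $h^+$ & $s$\\ \hline
$S_4$ & ${\bf 3}$ & ${\bf 3}$ & ${\bf 1}$ & ${\bf 1}$ & ${\bf 1}$ & ${\bf 3}$ & ${\bf 3}'$ & ${\bf 3}$ & ${\bf 1}$\\
$L$ & 1 & 1 & 0 & 0 & 0 & 0 & 0 & $-2$ & 0\\
$N_F$ & 0 & 0 & 1 & 0 & 0 & 0 & 0 & 0 & $-2$\\
$N'$ & 0 & 0 & 0 & 0 & 1 & 0 & 0 & 0 & 0\\ \hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{\label{Values}Values of Eqs.~(\ref{Eta})--(\ref{Angles}). The second row is our solution, and the fourth has the opposite sign of $u/d$. The last two rows show the dependence on $\xi$ that leads to Eq.~(\ref{SumRule}).}
\begin{tabular}{ccccccccc}\hline
$\xi$ & $\lambda$ & $\eta$ & $\lambda_1$ & $\lambda_2$ & $R$ & $\sin^2\theta_{12}$ & $\sin^2\theta_{13}$ & $\sin^2\theta_{23}$\\ \hline
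0.94815 & 9.000 & 0.2055 & $-1.1232$ & 1.9178 & 0.03030 & 0.2999 & 0.02293 & 0.4729\\
0.94815 & 9.113 & 0.2028 & $-1.1218$ & 1.9190 & 0.02964 & 0.3004 & 0.02234 & 0.4737\\
0.94815 & 9.200 & 0.2008 & $-1.1207$ & 1.9200 & 0.02915 & 0.3008 & 0.02191 & 0.4742\\
0.94815 & $-10.80$ & $-0.1691$ & $-0.8796$ & 2.0488 & 0.02955 & 0.3590 & 0.01566 & 0.4849\\
0.93 & 9.160 & 0.1940 & $-1.1165$ & 1.9225 & 0.02963 & 0.3018 & 0.02129 & 0.4744\\
1 & 8.975 & 0.2292 & $-1.1379$ & 1.9086 & 0.02963 & 0.2962 & 0.02558 & 0.4713\\ \hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{\label{Data}Predictions for $r\ll1$, with only the two mass splittings fitted, and the data of Ref.~\cite{NuFit}.}
\begin{tabular}{cccc}\hline
 & prediction & data & pull\\ \hline
$\sin^2\theta_{12}$ & 0.3004 & $0.3039^{+0.0054}_{-0.0055}$ & $-0.6$\\
$\sin^2\theta_{13}$ & 0.02234 & $0.02240^{+0.00052}_{-0.00057}$ & $-0.1$\\
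$\sin^2\theta_{23}$ & 0.4737 & $0.480^{+0.076}_{-0.015}$ & $-0.4$\\
$\delta$ (degrees) & 180 & $207^{+24}_{-38}$ & $-0.7$\\ \hline
\end{tabular}
\end{table}

\end{document}
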